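\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gim}{gim}
\DeclareMathOperator{\gcm}{gcm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\id}{id}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
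\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\LC}{\mathscr{LC}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}

\begin{document}

\title[GIM algebras via Ringel--Hall Lie algebras]{A short proof of the Ringel--Hall realization of GIM algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu, Liang and Lu proved that every symmetrizable GIM algebra is the complexified integral Ringel--Hall Lie algebra of an orbit category $\cD/(\theta\circ\Sigma)$, where $\theta$ is an involution of a valued quiver $Q$. We give a shorter proof. The bracket with a simple object is a raising operator plus terms of lower length, and the raising operator does not depend on $\theta$. This yields the defining relations, and it reduces injectivity to the Gabber--Kac theorem. We use neither Berman's embedding of a GIM algebra into a Kac--Moody algebra nor Peng and Xiao's realization of Kac--Moody algebras. Both are recovered for symmetrizable matrices.
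\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Hall algebras and Kac--Moody algebras}
By Gabriel's theorem \cite{Gab72}, the indecomposable representations of a Dynkin quiver correspond to positive roots. Ringel \cite{Rin90} and Green \cite{Gre95} showed that counting extensions of representations over finite fields produces the positive half of a quantum group. Peng and Xiao \cite{PX00} reached the whole Lie algebra by counting triangles. They attached a Lie algebra to a $2$-periodic triangulated category, and proved that root categories of valued quivers give all symmetrizable Kac--Moody algebras.

\subsection{GIM algebras}
Slodowy \cite{Slo86} extended the Chevalley--Serre presentation to generalized intersection matrices (GIMs), whose off-diagonal entries may be positive. Berman \cite{Ber89} identified the resulting algebra $\gim(C)$ with the fixed points of an involution of a Kac--Moody algebra. Its relation to root categories was studied in \cite{Fu12}.

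Recently Fu, Liang and Lu \cite{FLL26} attached to each symmetrizable GIM $C$ an acyclic valued quiver $Q$ with an involution $\theta$; see Subsection~\ref{ss:gim}. Let $\cD$ be the bounded derived category of its representations, with suspension $\Sigma$. Their main result is the following.

\begin{thmA}[Theorem \ref{thm:main}]
For every symmetrizable GIM $C$ of size $n$, with symmetrizer $\operatorname{diag}(d_1,\dots,d_n)$, there is an isomorphism of Lie algebras
\begin{gather*}
\Psi:\gim(C)\longrightarrow\LC(\cD/(\theta\circ\Sigma))\otimes_\Z\C,\\
\tilde e_i\mapsto\mathbf u_{S_i},\qquad \tilde f_i\mapsto-\mathbf u_{S_{\bar i}},\qquad \tilde h_i\mapsto\mathbf h_{S_i}/d_i\qquad(1\le i\le n).
\end{gather*}
\end{thmA}

They also show that $\Psi$ is compatible with Berman's embedding. We recover this in Proposition~\ref{prop:square}.

\subsection{The proof and earlier work}
The proof in \cite{FLL26}, the only one we know of, checks the Serre relations by a recursive analysis of triangles. It then computes cones in a derived category of $\theta$-complexes, compares Hall numbers with those of the root category, and builds a homomorphism between the two Ringel--Hall Lie algebras. Injectivity is finally deduced from the theorems of Berman and of Peng--Xiao.

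Our proof rests on one formula (Proposition~\ref{prop:bracket}):
\[
[u_{S_i},u_X]=E_iu_X+R_{\bar i}u_X-\delta_{X,S_{\bar i}}\,h_{S_i}/d_i .
\]
Here $E_i$ adds a composition factor $S_i$ and $R_i$ removes one, and both are defined without reference to $\theta$. The Serre relations then follow from dimension vectors. Moreover, the leading term of an iterated bracket does not change if $(Q,\theta)$ is replaced by two copies of $Q$ with the involution that swaps them. In that case the Gabber--Kac theorem applies directly. Apart from the results needed to define the right-hand side of Theorem~A, the Gabber--Kac theorem is the only substantial result that we quote.

Several ideas are borrowed. Lu and Wang \cite{LW20} prove injectivity for $\imath$Hall algebras by passing to leading terms, and the doubled quiver is their $\imath$quiver of diagonal type \cite{LW19}. Our final induction is the one used by Stokman \cite[\S2]{St18} for generalized Onsager algebras. Serre relations in Hall algebras go back to Ringel \cite{Rin90}. The case distinction in Proposition~\ref{prop:bracket} also underlies the comparison of Hall numbers in \cite[\S4.5]{FLL26}, and the maps $\phi$ and $\varphi$ below are taken from that paper. The simplification comes from obtaining the formula from a single long exact sequence and applying it to the double, so that Theorem~A needs no comparison homomorphism.

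\subsection{Organization}
Section~\ref{s:prelim} fixes notation and states the results that we quote. Section~\ref{s:orbit} proves the bracket formula, and Section~\ref{s:gim} proves Theorem~A. The separate application to elliptic Lie algebras in \cite{FLL26} is not reproved here; see Remark~\ref{rem:elliptic}.

\subsection*{Convention}
Throughout, $\F$ is a field with $q$ elements and $\F_r$ is its extension of degree $r$ in a fixed algebraic closure. Representations are finite-dimensional. Without a subscript, $\Hom$, $\End$, $\Aut$ and $\Ext^1$ refer to representations, and $\dim$ is taken over $\F$. We write $\ind$ for a set of representatives of the indecomposable objects. The symbol $\delta_{X,Y}$ is $1$ if $X\cong Y$ and $0$ otherwise.

\section{Preliminaries}\label{s:prelim}

\subsection{Kac--Moody algebras}
Let $A=(a_{ij})$ be a symmetrizable generalized Cartan matrix. The complex Lie algebra $\gcm(A)$ has generators $e_i,f_i,h_i$ and relations
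\begin{gather*}
[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i,\\
(\ad e_i)^{1-a_{ij}}e_j=0=(\ad f_i)^{1-a_{ij}}f_j\quad(i\ne j).
\end{gather*}
It is graded by the root lattice $\bigoplus_i\Z\alpha_i$, with $\deg e_i=\alpha_i=-\deg f_i$.

\begin{theorem}[{Gabber--Kac \cite{GK81}; see \cite[\S1.5 and Theorem 9.11]{Kac90}}]\label{thm:GK}
\leavevmode
\begin{enumerate}
\item A graded ideal of $\gcm(A)$ which meets $\sum_i\C h_i$ trivially is zero.
\item The relations $(\ad e_i)^{1-a_{ij}}e_j=0$, $i\neq j$, are defining relations for the subalgebra generated by the $e_i$.
\end{enumerate}
\end{theorem}

\subsection{Valued quivers}
Let $Q$ be a finite acyclic quiver with a positive integer $d_i$ at each vertex $i\in Q_0$. A representation $X$ consists of an $\F_{d_i}$-space $X_i$ for each vertex and an $\F_{\gcd(d_i,d_j)}$-linear map $X_i\to X_j$ for each arrow $i\to j$. We identify the category $\rep Q$ with the category of finite-dimensional right modules over a finite-dimensional hereditary $\F$-algebra $\Lambda$. The simple representation $S_i$ has $\End S_i=\F_{d_i}$, and each arrow $i\to j$ contributes $d_id_j/\gcd(d_i,d_j)$ to $\dim\Ext^1(S_i,S_j)$.

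Write $\hat X$ for the class of $X$ in $K_0(\rep Q)=\bigoplus_i\Z\hat S_i$, and put
\[
\langle X,Y\rangle=\dim\Hom(X,Y)-\dim\Ext^1(X,Y),\qquad (X,Y)=\langle X,Y\rangle+\langle Y,X\rangle .
\]
The integers $a_{ij}=(S_i,S_j)/d_i$ form a symmetrizable generalized Cartan matrix $A_Q$.

\subsection{Ringel--Hall Lie algebras}
Let $\cT$ be a Hom-finite Krull--Schmidt triangulated $\F$-category with $\Sigma^2\cong\id$. Write $h_X$ for the class of $X$ in $K_0(\cT)\otimes\mathbb Q$. Let $(-,-)_\cT$ be the sum of the bilinear form
\[
(h_X,h_Y)\mapsto\dim\Hom_\cT(X,Y)-\dim\Hom_\cT(X,\Sigma Y)
\]
and its transpose. For $X\in\ind\cT$, put $d_X=\dim(\End_\cT X/\rad\End_\cT X)$. Let $\fh$ be the group generated by the $h_X/d_X$, and let $\fn$ be the free abelian group on the symbols $u_X$, $X\in\ind\cT$.

The Hall number $F^L_{Y,X}$ counts triangles $X\to L\to Y\to\Sigma X$ up to $\Aut_\cT X\times\Aut_\cT Y$. It also counts morphisms $X\to L$ with cone $Y$ up to $\Aut_\cT X$, and morphisms $L\to Y$ with cone $\Sigma X$ up to $\Aut_\cT Y$; see \cite[\S2]{XX08}.

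By \cite[Theorem 3.4]{PX00}, the group $\fg(\cT)_{(q-1)}=(\fh\oplus\fn)\otimes\Z/(q-1)$ is a Lie algebra, with $[\fh,\fh]=0$ and
\begin{equation}\label{eq:PX}
\begin{split}
[h,u_Y]&=(h,h_Y)_\cT\,u_Y\qquad(h\in\fh),\\
[u_X,u_Y]&=\sum_{L\in\ind\cT}\bigl(F^L_{Y,X}-F^L_{X,Y}\bigr)u_L-\delta_{X,\Sigma Y}\,h_X/d_X .
\end{split}
\end{equation}
We use this construction in the form presupposed by Theorem~A, in which an indecomposable object may have class zero; see \cite[\S2.4]{FLL26} and \cite{XXZ06}.

\section{$2$-periodic orbit categories}\label{s:orbit}

In this section, $Q$ is any acyclic valued quiver, and $\theta$ is an involution of $Q$ which preserves the valuation and fixes no vertex. Write $\bar i=\theta(i)$, and let $I\subset Q_0$ contain one vertex from each orbit. An arrow $i\to\bar i$ and its image would form a cycle, so $a_{i\bar i}=0$.

\subsection{The orbit category}
Let $\cD=\cD^b(\rep Q)$ and $G=\theta\circ\Sigma$. The orbit category $\cT=\cD/G$ has the objects of $\cD$ and the morphism spaces $\bigoplus_{p\in\Z}\Hom_\cD(V,G^pW)$. The functor $G$ is given by a shifted bimodule, and the $G$-orbit of each indecomposable object meets $\rep Q$ exactly once. Under these conditions, Keller's theorem \cite[\S4]{Ke05} gives a triangulated structure on $\cT$ for which the projection $\pi:\cD\to\cT$ is a triangle functor. We use no other property of this structure.

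In $\cT$ we have $\Sigma^2\cong G^2\cong\id$ and $\Sigma X\cong\theta X$, and every object is isomorphic to a representation. For representations $X,Y$,
\begin{equation}\label{eq:hom}
\Hom_\cT(X,Y)=\Hom(X,Y)\oplus\Ext^1(X,\theta Y),
\end{equation}
and we write morphisms as pairs $(f,\xi)$. The second summands form an ideal of square zero. Hence $\cT$ is Krull--Schmidt, $\ind\cT=\ind\rep Q$, and $d_X$ may be computed in $\rep Q$. Also $\End_\cT S_i=\End S_i$, because $a_{i\bar i}=0$.

\begin{lemma}\label{lem:cone}
Let the representation $Z$ be a cone of $(f,\xi):X\to Y$.
\begin{enumerate}
\item There is an exact sequence $0\to\coker f\to Z\to\theta\ker f\to0$.
\item If $f=0$ and $\xi$ is the class of $0\to\theta Y\to M\to X\to0$, then $Z\cong\theta M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $(0,\xi)$ is the image under $\pi$ of $\xi:X\to GY$, followed by the isomorphism $GY\cong Y$. Its cone is therefore $\Sigma M\cong\theta M$, which proves (2).

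Since $\End_\cT\Lambda=\Lambda$, the homological functor $\mathsf H=\Hom_\cT(\Lambda,-)$ takes values in $\rep Q$. We have $\mathsf H(\pi V)=\bigoplus_p\theta^pH^p(V)$, naturally in $V\in\cD$. As $\xi$ is zero on cohomology, both $\mathsf H$ and $\mathsf H\Sigma$ annihilate $(0,\xi)$. Applying $\mathsf H$ to a triangle on $(f,\xi)$ thus gives the exact sequence
\[
X\xrightarrow{\ f\ }Y\longrightarrow Z\longrightarrow\theta X\xrightarrow{\ \theta f\ }\theta Y.\qedhere
\]
\end{proof}

\subsection{The Lie algebra $\fg(\cT)_{(q-1)}$}
For $i\in Q_0$, put $u_i=u_{S_i}$ and $t_i=h_{S_i}/d_i$.

\begin{lemma}\label{lem:cartan}
We have $t_{\bar i}=-t_i$ and $[t_i,u_j]=(a_{ij}-a_{i\bar j})u_j$. The elements $t_i$, $i\in I$, form a $\Z$-basis of $\fh$.
\end{lemma}

\begin{proof}
The first equality holds because $S_{\bar i}\cong\Sigma S_i$. By \eqref{eq:hom}, $(h_X,h_Y)_\cT=(X,Y)-(X,\theta Y)$, which gives the second.

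A composition series gives $h_X=\sum_{i\in Q_0}(\dim X_i)\,t_i$. If $X$ is indecomposable, then $X_i$ is a module over the local algebra $\End X$, so $d_X$ divides $\dim X_i$. Thus the $t_i$ span $\fh$. Finally, put $\phi(X)=\hat X-\widehat{\theta X}$. In Lemma~\ref{lem:cone}(1) we have
\[
\phi(Z)=\phi(\coker f)-\phi(\ker f)=\phi(Y)-\phi(X).
\]
So $\phi$ is defined on $K_0(\cT)$. It sends the classes of the $S_i$, $i\in I$, to the independent elements $\hat S_i-\hat S_{\bar i}$.
\end{proof}

Let $g^L_{Y,X}$ be the number of subrepresentations $U\subset L$ with $U\cong X$ and $L/U\cong Y$. Let $\Ext^1(Y,Z)_X$ be the set of extension classes with middle term $X$. Define operators on $\fn$ by
\begin{align*}
E_iu_X&=\sum_{L}\bigl(g^L_{X,S_i}-g^L_{S_i,X}\bigr)u_L,\\
R_iu_X&=\sum_{L}\Bigl(\bigl|\Ext^1(S_i,L)_X/\Aut S_i\bigr|-\bigl|\Ext^1(L,S_i)_X/\Aut S_i\bigr|\Bigr)u_L,
\end{align*}
where $L$ runs through $\ind\rep Q$. They do not involve $\theta$. Only terms with $\hat L=\hat X+\hat S_i$ occur in the first sum, and only terms with $\hat L=\hat X-\hat S_i$ occur in the second.

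\begin{proposition}\label{prop:bracket}
For $i\in Q_0$ and $X\in\ind\rep Q$, we have in $\fg(\cT)_{(q-1)}$
\begin{equation}\label{eq:bracket}
[u_i,u_X]=E_iu_X+R_{\bar i}u_X-\delta_{X,S_{\bar i}}\,t_i .
\end{equation}
\end{proposition}

\begin{proof}
The number $F^L_{X,S_i}$ counts the $\Aut S_i$-orbits of morphisms $(f,\xi):S_i\to L$ with cone $X$. We apply Lemma~\ref{lem:cone}. If $f\ne0$, then $f$ is injective, the cone is $\coker f$ for every $\xi$, and the stabilizer is trivial. If $f=0$, the cone is the middle term of $\theta\xi\in\Ext^1(S_{\bar i},L)$. Hence
\[
F^L_{X,S_i}=\bigl|\Ext^1(S_i,\theta L)\bigr|\,g^L_{X,S_i}+\bigl|\Ext^1(S_{\bar i},L)_X/\Aut S_{\bar i}\bigr|.
\]
Likewise, $F^L_{S_i,X}$ counts the orbits of morphisms $(f,\xi):L\to S_i$ with cone $\theta X$. If $f\neq0$, then $f$ is surjective and the cone is $\theta\ker f$. If $f=0$, the cone is $\theta M$, where $M$ is the middle term of $\xi$. Hence
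\[
F^L_{S_i,X}=\bigl|\Ext^1(L,S_{\bar i})\bigr|\,g^L_{S_i,X}+\bigl|\Ext^1(L,S_{\bar i})_X/\Aut S_{\bar i}\bigr|.
\]
The cardinality of a finite $\F$-space is $1$ modulo $q-1$, so \eqref{eq:PX} gives the result.
\end{proof}

\subsection{The integral Ringel--Hall Lie algebra}\label{ss:integral}
Let $\Omega$ be the infinite set of finite extensions $\K$ of $\F$ for which every $\F_{d_i}\otimes_\F\K$ is a field. Let $\cT^\K$ be the orbit category formed over $\K$, and put
\[
\mathfrak P=\prod_{\K\in\Omega}\fg(\cT^\K)_{(|\K|-1)} .
\]
Bold letters denote families indexed by $\Omega$, such as $\mathbf u_i=\mathbf u_{S_i}$ and $\mathbf h_{S_i}=d_i\mathbf t_i$. By definition, $\LC(\cT)$ is the Lie subring of $\mathfrak P$ generated by the $\mathbf u_{S_i}$ and $\mathbf h_{S_i}$, $i\in Q_0$.

Since $\C$ is flat over $\Z$, we may view $\LC(\cT)\otimes\C$ as the subalgebra of $\mathfrak P\otimes\C$ generated by the $\mathbf u_i$ and $\mathbf t_i$. Additive maps defined on every factor, such as projections onto homogeneous components, act on $\mathfrak P\otimes\C$. The $\mathbf t_i$, $i\in I$, are independent over $\Z$ by Lemma~\ref{lem:cartan}, because $|\K|$ is unbounded. By flatness,
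\begin{equation}\label{eq:indep}
\text{the elements $\mathbf t_i$, $i\in I$, are linearly independent in $\mathfrak P\otimes\C$.}
\end{equation}

\section{GIM algebras via Ringel--Hall Lie algebras}\label{s:gim}

\subsection{GIM algebras and their quivers}\label{ss:gim}
A \emph{symmetrizable GIM} is an integer matrix $C=(c_{ij})_{1\le i,j\le n}$ with $c_{ii}=2$ and $d_ic_{ij}=d_jc_{ji}$ for some positive integers $d_i$. The complex Lie algebra $\gim(C)$ has generators $\tilde e_i,\tilde f_i,\tilde h_i$ and relations
\[
[\tilde h_i,\tilde h_j]=0,\quad[\tilde h_i,\tilde e_j]=c_{ij}\tilde e_j,\quad[\tilde h_i,\tilde f_j]=-c_{ij}\tilde f_j,\quad[\tilde e_i,\tilde f_i]=\tilde h_i,
\]
together with the following ones for $i\ne j$:
\begin{align*}
[\tilde e_i,\tilde f_j]=[\tilde f_i,\tilde e_j]=(\ad\tilde e_i)^{1-c_{ij}}\tilde e_j=(\ad\tilde f_i)^{1-c_{ij}}\tilde f_j&=0&&\text{if }c_{ij}\le0,\\
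[\tilde e_i,\tilde e_j]=[\tilde f_i,\tilde f_j]=(\ad\tilde e_i)^{1+c_{ij}}\tilde f_j=(\ad\tilde f_i)^{1+c_{ij}}\tilde e_j&=0&&\text{if }c_{ij}>0.
\end{align*}

The quiver of $C$ \cite[\S4.2]{FLL26} has vertices $1,\dots,n,\bar1,\dots,\bar n$, with $d_{\bar i}=d_i$. For $i<j$, it has $|c_{ij}|\gcd(d_i,d_j)/d_j$ pairs of arrows. A pair consists of $i\to j$ and $\bar i\to\bar j$ if $c_{ij}<0$, and of $i\to\bar j$ and $\bar i\to j$ if $c_{ij}>0$. The involution $\theta$ exchanges $i$ with $\bar i$ and exchanges the arrows in each pair. This quiver is acyclic, and
\begin{equation}\label{eq:AC}
a_{ij}=a_{\bar i\bar j}=\min(c_{ij},0),\qquad a_{i\bar j}=a_{\bar ij}=\min(-c_{ij},0)\qquad(1\le i\ne j\le n).
\end{equation}

For any pair $(Q,\theta)$ as in Section~\ref{s:orbit}, let $\fk=\fk(Q,\theta)$ be the complex Lie algebra with generators $x_i,k_i$ $(i\in Q_0)$ and relations
\begin{gather}
k_{\bar i}=-k_i,\qquad[k_i,k_j]=0,\qquad[k_i,x_j]=(a_{ij}-a_{i\bar j})x_j,\label{eq:K1}\\
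(\ad x_i)^{1-a_{ij}}x_j=-\delta_{j,\bar i}\,k_i\qquad(i\ne j).\label{eq:K2}
\end{gather}
For the quiver of $C$, put $\tilde e_i=x_i$, $\tilde f_i=-x_{\bar i}$ and $\tilde h_i=k_i$. By \eqref{eq:AC}, the two presentations then coincide, so $\fk=\gim(C)$.

\subsection{The defining relations}

\begin{proposition}\label{prop:rel}
There is a surjective homomorphism $\Psi:\fk\to\LC(\cT)\otimes\C$ with $\Psi(x_i)=\mathbf u_i$ and $\Psi(k_i)=\mathbf t_i$.
\end{proposition}

\begin{proof}
It suffices to check the relations over each field. Lemma~\ref{lem:cartan} gives \eqref{eq:K1}. Let $i\ne j$ and $m=1-a_{ij}$. If $j\ne\bar i$, then $R_{\bar i}u_X=0$ for every $X$ supported on $\{i,j\}$. If $j=\bar i$, then $m=1$ and $R_{\bar i}u_j=0$. In both cases, \eqref{eq:bracket} gives
\[
(\ad u_i)^mu_j=E_i^mu_j-\delta_{j,\bar i}\,t_i .
\]
It remains to see that every representation $L$ of class $m\hat S_i+\hat S_j$ is decomposable. Suppose that there is no arrow $j\to i$. Then there is an extension $0\to S_j\to L\to S_i^m\to0$, given by $m$ elements of $\Ext^1(S_i,S_j)$. This space has dimension $m-1$ over $\End S_i$. After an automorphism of $S_i^m$, one of the elements is zero, and so $S_i$ splits off $L$. If there is an arrow $j\to i$, then there is none $i\to j$, and the dual argument applies.
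\end{proof}

\subsection{The doubled quiver}
Let $Q^\sharp=Q\sqcup Q'$ consist of two copies of $Q$, with the involution $i\leftrightarrow i'$ that swaps them. Everything above applies to this pair. Its Lie algebra $\fk$ is $\gcm(A_Q)$, with $e_i=x_i$, $f_i=-x_{i'}$ and $h_i=k_i$ for $i\in Q_0$.

The derived category of $Q^\sharp$ is $\cD\times\cD$, on which $G$ acts by $(V,W)\mapsto(\Sigma W,\Sigma V)$. Its orbit category is thus the root category $\cD/\Sigma^2$, and the projection is the triangle functor $(V,W)\mapsto V\oplus\Sigma W$. The copy $X'$ of a representation $X$ becomes $\Sigma X$. So Proposition~\ref{prop:rel} provides a surjection
\[
\Xi:\gcm(A_Q)\to\LC(\cD/\Sigma^2)\otimes\C,\qquad e_i\mapsto\mathbf u_{S_i},\quad f_i\mapsto-\mathbf u_{\Sigma S_i},\quad h_i\mapsto\mathbf t_i .
\]
The standard argument now gives the realization theorem \cite[Theorem 4.7]{PX00}.

\begin{lemma}\label{lem:double}
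The map $\Xi$ is an isomorphism.
\end{lemma}

\begin{proof}
Over each field, the bracket \eqref{eq:PX} respects the grading $\deg u_X=h_X$, $\deg\fh=0$. By Lemma~\ref{lem:cartan} for $Q^\sharp$, the degrees lie in the free abelian group on the $h_{S_i}$, $i\in Q_0$, which we identify with the root lattice. The map $\Xi$ preserves degrees, so its kernel is a graded ideal. This ideal meets $\sum_i\C h_i$ trivially by \eqref{eq:indep}, and Theorem~\ref{thm:GK}(1) applies.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every $(Q,\theta)$, the map $\Psi:\fk\to\LC(\cT)\otimes\C$ is an isomorphism. In particular, Theorem~A holds.
\end{theorem}

\begin{proof}
For a word $w=i_1\cdots i_m$ in $Q_0$, of length $|w|=m\ge1$, put
\[
x_w=\ad x_{i_1}\cdots\ad x_{i_{m-1}}(x_{i_m}),\qquad \mathbf E_w=\bigl(E_{i_1}\cdots E_{i_{m-1}}u_{i_m}\bigr)_{\K\in\Omega},
\]
and define $e_w\in\gcm(A_Q)$ in the same way as $x_w$. The element $\mathbf E_w$ lies in
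\[
\Bigl(\prod_{\K\in\Omega}\fn^\K/(|\K|-1)\fn^\K\Bigr)\otimes\C,
\]
where $\fn^\K$ is free on the indecomposable representations of $Q$ over $\K$. This space is a direct summand of $\mathfrak P\otimes\C$ both for $Q$ and for $Q^\sharp$.

Give $u_X$ the composition length of $X$ as its degree, and give $\fh$ degree $0$. By \eqref{eq:bracket}, $\ad u_i$ raises degrees by at most one, and on $\fn$ its raising part is $E_i$. For $Q^\sharp$, the other two terms of \eqref{eq:bracket} vanish when $i\in Q_0$ and $X$ is supported on $Q$. Hence
\begin{equation}\label{eq:lead}
\Psi(x_w)=\mathbf E_w+(\text{terms of degree}<|w|),\qquad\Xi(e_w)=\mathbf E_w .
\end{equation}

Let $\fk_m$ be the span of the $k_i$ and of the $x_w$ with $|w|\le m$. By \eqref{eq:K1}, these spaces exhaust $\fk$, and $[x_i,\fk_m]\subset\fk_{m+1}$. We show by induction that $\Psi$ is injective on $\fk_m$. For $m=0$ this is \eqref{eq:indep}. Let $m\ge1$, and suppose that $\Psi(z)=0$, where
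\[
z\in\sum_{|w|=m}c_wx_w+\fk_{m-1},\qquad c_w\in\C .
\]
The component of $\Psi(z)$ in degree $m$ is $\sum c_w\mathbf E_w=\Xi(\sum c_we_w)$, by \eqref{eq:lead}. So $\sum c_we_w=0$ by Lemma~\ref{lem:double}. By Theorem~\ref{thm:GK}(2), the corresponding element of the free Lie algebra lies in the ideal generated by the Serre relations. That ideal is homogeneous, so $\sum c_wx_w$ is a linear combination of elements
\[
\ad x_{l_1}\cdots\ad x_{l_r}\bigl((\ad x_i)^{1-a_{ij}}x_j\bigr),\qquad i\ne j,\quad r\le m-2 .
\]
By \eqref{eq:K2}, such an element lies in $\fk_r$. Thus $z\in\fk_{m-1}$, and $z=0$ by induction.
\end{proof}

\subsection{Comparison with the root category}
The proof of Theorem~A is complete. Formula \eqref{eq:bracket} also gives the commutative square which accompanies it in \cite[\S4.6]{FLL26}.

\begin{proposition}\label{prop:square}
Let $Q$ be the quiver of $C$. There is an injective homomorphism $\Phi:\LC(\cD/G)\to\LC(\cD/\Sigma^2)$ with $\mathbf u_{S_i}\mapsto\mathbf u_{S_i}+\mathbf u_{\Sigma S_{\bar i}}$ and $\mathbf h_{S_i}\mapsto\mathbf h_{S_i}-\mathbf h_{S_{\bar i}}$. It fits into a commutative square
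\[
\xymatrix@C=4em{
\gim(C)\ar[r]^{\iota'}\ar[d]_{\Psi}&\gcm(A_Q)\ar[d]^{\Xi}\\
\LC(\cD/G)\otimes\C\ar[r]^{\Phi\otimes\id}&\LC(\cD/\Sigma^2)\otimes\C,}
\]
where $\iota'$ is an embedding with $\tilde e_i\mapsto e_i-f_{\bar i}$, $\tilde f_i\mapsto f_i-e_{\bar i}$ and $\tilde h_i\mapsto h_i-h_{\bar i}$.
\end{proposition}

\begin{proof}
Put $\sigma u_X=u_{(\theta X)'}$. By Lemma~\ref{lem:cartan}, there is an injective additive map
\[
\varphi:\fg(\cD/G)_{(q-1)}\to\fg(\cD/\Sigma^2)_{(q-1)},\qquad u_X\mapsto u_X+\sigma u_X,\quad t_i\mapsto t_i-t_{\bar i}.
\]
An indecomposable representation of $Q^\sharp$ is supported on one copy of $Q$. So \eqref{eq:bracket} for $Q^\sharp$ gives
\begin{align*}
[u_i,u_X]&=E_iu_X,&[\sigma u_i,u_X]&=R_{\bar i}u_X+\delta_{X,S_{\bar i}}\,t_{\bar i},\\
[\sigma u_i,\sigma u_X]&=\sigma E_iu_X,&[u_i,\sigma u_X]&=\sigma R_{\bar i}u_X-\delta_{X,S_{\bar i}}\,t_i .
\end{align*}
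Adding these and using \eqref{eq:bracket} for $Q$, we get $[\varphi u_i,\varphi u_X]=\varphi[u_i,u_X]$. Lemma~\ref{lem:cartan} gives $[\varphi u_i,\varphi t_j]=\varphi[u_i,t_j]$. The elements $y$ with $[\varphi y,\varphi z]=\varphi[y,z]$ for all $z$ form a subalgebra. It contains the $u_i$, and hence the $t_i=-[u_i,u_{\bar i}]$. Taking the product over $\Omega$, we obtain $\Phi$. The map $\iota'=\Xi^{-1}\circ(\Phi\otimes\id)\circ\Psi$ is injective and has the stated values.
\end{proof}

\begin{remark}\label{rem:elliptic}
Theorem~B of \cite{FLL26} asserts a homomorphism from an elliptic Lie algebra to the Ringel--Hall Lie algebra of another category $\mathcal M$. In the version of August 2026, that statement appears to need a correction. In type $D_4^{(1,1)}$, the algebra used there has four paths $1\to j\to6$, $2\le j\le5$, and the only relation among them is that their sum is zero. A computation of type $A_3$ gives $[[u_2,u_6],u_3]=\pm u_M$, where $M$ is indecomposable of class $\hat S_2+\hat S_3+\hat S_6$. Placing the scalars $1,1,1,-1$ on the square with vertices $1,2,3,6$ defines an indecomposable extension $0\to M\to L\to S_1\to0$. Since $S_1$ and $S_{\bar1}$ are injective, $\Hom_{\mathcal M}(L,S_1)=\F$ and $\Hom_{\mathcal M}(M,\Sigma S_1)=0$. So $u_L$ has coefficient $\pm1$ in $[[[u_2,u_6],u_3],u_1]$ over every field, whereas $[[[e_2,e_6],e_3],e_1]=0$ is a defining relation of the elliptic Lie algebra. This does not affect Theorem~A.
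\end{remark}

\begin{thebibliography}{XXZ06}

\bibitem[Ber89]{Ber89} S.~Berman, \emph{On generators and relations for certain involutory subalgebras of Kac--Moody Lie algebras}, Comm. Algebra \textbf{17} (1989), 3165--3185.

\bibitem[Fu12]{Fu12} C.~Fu, \emph{On root categories of finite-dimensional algebras}, J. Algebra \textbf{370} (2012), 233--265.

\bibitem[FLL26]{FLL26} C.~Fu, Z.~Liang and M.~Lu, \emph{GIM and elliptic Lie algebras via Ringel--Hall Lie algebras}, arXiv preprint, August 2026.

\bibitem[GK81]{GK81} O.~Gabber and V.~G.~Kac, \emph{On defining relations of certain infinite-dimensional Lie algebras}, Bull. Amer. Math. Soc. \textbf{5} (1981), 185--189.

\bibitem[Gab72]{Gab72} P.~Gabriel, \emph{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem[Gre95]{Gre95} J.~A.~Green, \emph{Hall algebras, hereditary algebras and quantum groups}, Invent. Math. \textbf{120} (1995), 361--377.

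\bibitem[Kac90]{Kac90} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Ke05]{Ke05} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. \textbf{10} (2005), 551--581.

\bibitem[LW19]{LW19} M.~Lu and W.~Wang, \emph{Hall algebras and quantum symmetric pairs I: foundations}, arXiv:1901.11446.

\bibitem[LW20]{LW20} M.~Lu and W.~Wang, \emph{Hall algebras and quantum symmetric pairs of Kac--Moody type}, arXiv:2006.06904.

\bibitem[PX00]{PX00} L.~Peng and J.~Xiao, \emph{Triangulated categories and Kac--Moody algebras}, Invent. Math. \textbf{140} (2000), 563--603.

\bibitem[Rin90]{Rin90} C.~M.~Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. \textbf{101} (1990), 583--591.

\bibitem[Slo86]{Slo86} P.~Slodowy, \emph{Beyond Kac--Moody algebras, and inside}, in: Lie algebras and related topics, CMS Conf. Proc. \textbf{5} (1986), 361--371.

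\bibitem[St18]{St18} J.~V.~Stokman, \emph{Generalized Onsager algebras}, arXiv:1810.07408.

\bibitem[XX08]{XX08} J.~Xiao and F.~Xu, \emph{Hall algebras associated to triangulated categories}, Duke Math. J. \textbf{143} (2008), 357--373.

\bibitem[XXZ06]{XXZ06} J.~Xiao, F.~Xu and G.~Zhang, \emph{Derived categories and Lie algebras}, arXiv:math/0604564.

\end{thebibliography}

\end{document}
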